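\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\reg}[1]{\mathsf{#1}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal counterfeiting of Wiesner's quantum money\\
with any number of verification attempts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molina, Vidick and Watrous showed that a counterfeiter who holds one $n$-qubit Wiesner bank note and submits two notes gets both accepted with optimal probability $(3/4)^n$. They left open the case of a counterfeiter who interacts with the bank repeatedly. For a bank that keeps each submitted note and announces only its verdict, we determine the optimal probability of obtaining two acceptances in $q$ adaptive attempts, for every $q$, up to a factor polynomial in $n$. Up to such a factor, the probability stays at $(3/4)^n$ until $q=(6/5)^{n/2}$. Beyond that point it is optimal to measure the note and submit $q$ copies of the result, and the scheme breaks at the sharp threshold $q=2^{(1/2+o(1))n}$. The previous bound, $\binom q2(3/4)^n$, is vacuous beyond $q\approx 2^{0.208n}$.
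\end{abstract}

\section{Introduction}

A bank note in Wiesner's quantum money scheme \cite{Wie83} carries a serial number and $n$ qubits. Each qubit is drawn independently and uniformly from $\{\ket0,\ket1,\ket+,\ket-\}$. Only the bank knows the resulting state, and it tests a note by projecting onto that state. Molina, Vidick and Watrous \cite{MVW13} proved that the best attempt to turn one note into two succeeds with probability exactly $(3/4)^n$.

Their counterfeiter submits exactly two notes, and they posed the analysis of repeated interaction with the bank as an open problem. We study the following model. The counterfeiter receives one valid note and has unlimited computational power and quantum memory. She submits up to $q\ge2$ notes with the same serial number, one after another. The bank tests each note, keeps it, and tells her whether it passed.\footnote{The bank must keep the notes. The scheme is broken with polynomially many attempts if tested notes are returned \cite{Aar09,Lut10}, even if only the accepted ones are \cite{BNSU16}.} She succeeds if at least two notes pass. Let $\omega_n(q)$ be her optimal success probability, so that $\omega_n(2)=(3/4)^n$.

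A counting argument of Pastawski et al.\ \cite{PYJLC12}, combined with the result of \cite{MVW13}, gives
\begin{equation}\label{eq:old}
\omega_n(q)\le\binom q2\Big(\frac34\Big)^n,
\end{equation}
which is the best bound we know of in the literature. Our first result shows that the rate $3/4$ in fact survives exponentially many adaptive attempts.

\begin{theorem}\label{thm:plateau}
For all $n\ge1$ and $q\ge2$,
\[
\Big(\frac34\Big)^n\le\omega_n(q)\le 50\,n^2\Big(\frac34\Big)^n+300\,q^2\Big(\frac58\Big)^n .
\]
In particular, $\omega_n(q)\le350\,n^2(3/4)^n$ whenever $q\le(6/5)^{n/2}$.
\end{theorem}

Our second result gives the whole trade-off between attempts and success probability. Let $c=\cos^2(\pi/8)$ and
\[
m_s=\begin{cases}(1+2^{-s})/2&\text{if }0\le s\le1,\\[1mm]
c^{1+s}+(1-c)^{1+s}&\text{if }1\le s\le2.\end{cases}
\]
Both expressions give $m_1=3/4$, and $m_2=5/8$.

\begin{theorem}\label{thm:full}
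There is a polynomial $p$ such that, for all $n\ge1$ and $q\ge2$, the probability $\omega_n(q)$ is within a factor $p(n)$ of
\[
\Big(\frac34\Big)^n+\min_{0\le s\le2}q^s\,m_s^n .
\]
\end{theorem}

For $q=\lceil2^{Rn}\rceil$, carrying out the minimization gives the following exponents. Here $h$ is the binary entropy and $R_1=\frac12\log\frac65\approx0.132$. The numbers $R_2\approx0.241$ and $R_3\approx0.301$ are the values of $-\frac{d}{ds}\log m_s$ at $s=2$ and as $s\downarrow1$. The Breidbart basis is the standard basis rotated by $\pi/8$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
range of $R$ & $\lim-\frac1n\log\omega_n(q)$ & an attack with this exponent\\
\hline
$(0,R_1]$ & $\log(4/3)$ & clone the note as in \cite{MVW13}\\
$[R_1,R_2]$ & $\log(8/5)-2R$ & measure in the Breidbart basis\\
$[R_2,R_3]$ & $\max_{1\le s\le2}(-\log m_s-sR)$ & measure in the Breidbart basis\\
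$[R_3,1/3]$ & $\log(4/3)-R$ & use each basis on part of the note\\
$[1/3,1/2]$ & $1-h(R)$ & measure in the standard basis\\
$[1/2,\infty)$ & $0$ & measure in the standard basis\\
\hline
\end{tabular}
\end{center}
The scheme is thus exponentially secure exactly when $R<1/2$, whereas \eqref{eq:old} gives security only for $R<\frac12\log\frac43\approx0.208$. None of the attacks in the table uses the bank's answers, so adaptivity is worth at most a polynomial factor. We have not optimized that factor, and we do not treat noise-tolerant or classical verification.

The upper bounds rest on monogamy of entanglement: only $O(n)$ of the submitted notes can be correlated with the original much more strongly than measuring and re-preparing allows. The probabilities of interest are exponentially small, so we need a form of this principle whose error is proportional to the probability being bounded. Lemma~\ref{lem:monogamy} provides it.

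\paragraph{Related work.}
Pastawski et al.\ \cite{PYJLC12} proved the $\binom q2$ bound for a noise-tolerant six-state scheme, by an argument that applies equally to Wiesner's. Like them, we deal with adaptivity by fixing the bank's answers in advance. Conjugate coding tokens with a classical verification oracle are analyzed in \cite{BGZ21,BSS21}, for linearly and polynomially many queries respectively. Hao, Li, Liu and Zhan \cite{HLLZ26} recently obtained tight query bounds for Haar-random money with a reflection oracle. Their model is different from ours, and Wiesner's scheme is insecure in it.

The proof of Lemma~\ref{lem:monogamy} measures registers one after another and lets entropies telescope. This idea comes from the de Finetti theorems of Brand\~ao and Harrow \cite{BH13}, which build on \cite{BCY11}. Those theorems have additive error of order $\sqrt{n/q}$, which is too large here. Bounding a sum of positive operators through overlaps, as we do in Section~\ref{sec:small-s}, is familiar from monogamy games \cite{TFKW13,BT26}. For $s\le1$, the constant $m_s$ is the one in the R\'enyi uncertainty relation of Ng, Berta and Wehner \cite{NBW12}, whose single-qubit case we use.

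\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} expresses attacks as operators and collects single-qubit facts. Theorem~\ref{thm:plateau} is proved in Section~\ref{sec:plateau} and Theorem~\ref{thm:full} in Section~\ref{sec:full}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

We write $a\lesssim b$ if $a\le p(n)\,b$ for a polynomial $p$ that depends on no other parameter. The function $\log$ has base $2$, $0^0=1$, and $\ip AB=\tr(A^*B)$. Identity factors are often omitted, and tensor factors are reordered as needed.

Let $\Omega$ be the set of projections onto $\ket0,\ket1,\ket+,\ket-$. We identify $\psi\in\Omega^t$ with the tensor product of its entries. For a set $J$ of $t$-qubit registers, let $\psi_e$ denote $\psi$ acting on register $e$, and put
\[
N_\psi^J=\sum_{e\in J}\psi_e,\qquad \Pi_\psi^J=\I-\prod_{e\in J}(\I-\psi_e).
\]
The first operator counts the registers that pass the test $\psi$. The second projects onto the event that at least one passes.

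\subsection{An operator formulation of interactive attacks}

The states in $\Omega$ are real. The bank may therefore prepare $n$ pairs $(\ket{00}+\ket{11})/\sqrt2$, issue one half of each, keep the other halves in a register $\reg X$, and obtain its key by measuring $\reg X$ with $\{2^{-n}\psi:\psi\in\Omega^n\}$. We may assume that the counterfeiter's actions are isometries. She never touches a submitted register again. Hence the probability of any sequence of answers can be computed by feeding her those answers and performing the bank's measurements at the end.

Answering ``reject'' throughout produces a pure state $\ket\Psi$ of $\reg X$, the submissions $\reg Y_1,\dots,\reg Y_q$, and a memory $\reg M$. Suppose that the first acceptance occurs at attempt $e$. The counterfeiter's memory at that moment can be recovered from $(\reg Y_{e+1},\dots,\reg Y_q,\reg M)$ by undoing her later isometries. Now answer ``accept'' once and ``reject'' thereafter, and pad her further submissions to a set $\reg Z=\{\reg Z_1,\dots,\reg Z_q\}$. This process extends to an isometry $V_e$ from $(\reg Y_{e+1},\dots,\reg Y_q,\reg M)$ to $\reg Z$ and a new memory. A second acceptance requires that some $\reg Z_f$ pass. The success probability is therefore at most $\bra\Psi W\ket\Psi$, where
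\begin{equation}\label{eq:W}
W=\sum_eW_e,\qquad
W_e=2^{-n}\sum_{\psi\in\Omega^n}\psi_{\reg X}\otimes\bigotimes_{i<e}(\I-\psi_{\reg Y_i})\otimes\psi_{\reg Y_e}\otimes V_e^*\,\Pi_\psi^{\reg Z}\,V_e .
\end{equation}
Let $\lambda$ be the supremum of $\norm W$ over all operators of this form, with at most $q$ registers $\reg Y_e$ and arbitrary $\reg M$ and $V_e$. Then $\omega_n(q)\le\lambda\le1$. We prove all our upper bounds for $\lambda$.

Let $\widehat W_e\ge W_e$ be obtained by replacing each factor $\I-\psi_{\reg Y_i}$ in \eqref{eq:W} by $\I$. It acts trivially on $\reg Y_1,\dots,\reg Y_{e-1}$.

\subsection{Single-qubit estimates}

Let $\Phi$ be the projection onto $(\ket{00}+\ket{11})/\sqrt2$, and define
\begin{gather*}
A=\frac12\sum_{\psi\in\Omega}\psi\otimes\psi,\qquad
Q=\frac12\sum_{\psi\in\Omega}\psi\otimes\psi\otimes\psi,\\
T(a,b)=a\Phi+b(\I-\Phi),\qquad T_0=T(1,\tfrac12),\qquad T_1=T(\tfrac34,\tfrac12).
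\end{gather*}
Up to a factor $2$, the operator $Q$ is the objective of the semidefinite program in \cite{MVW13}. It equals $\frac14\I$ plus $\frac18$ times the sum of $\sigma_z\otimes\sigma_z+\sigma_x\otimes\sigma_x$ over the three pairs of qubits. So $Q$, like $\Phi$, is unchanged when the same real rotation is applied to every qubit.

For a function $f$ on $[0,1]$, let $f_0(u)$ and $f_1(u)$ be the even and odd parts of $u\mapsto f((1+u)/2)$. If a qubit state $\rho$ has Bloch coordinates $z=\ip{\sigma_z}\rho$ and $x=\ip{\sigma_x}\rho$, then
\begin{equation}\label{eq:H}
\frac12\sum_{\psi\in\Omega}f(\ip\psi\rho)\,\psi\otimes\psi
=\frac12\begin{pmatrix}f_0(z)+f_0(x)&f_1(z)&f_1(x)\\ f_1(z)&f_0(z)&0\\ f_1(x)&0&f_0(x)\end{pmatrix}
\end{equation}
in the basis $\frac{\ket{00}+\ket{11}}{\sqrt2},\frac{\ket{00}-\ket{11}}{\sqrt2},\frac{\ket{01}+\ket{10}}{\sqrt2}$. The operator vanishes on the singlet. Taking $f=1$ and then $f(F)=F$ gives
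\begin{equation}\label{eq:AQ}
A\le T_0,\qquad Q=\tfrac12A\otimes\I+\tfrac14\,(E_z\otimes\sigma_z+E_x\otimes\sigma_x).
\end{equation}
Here $E_z$ has ones in positions $(1,2),(2,1)$, $E_x$ has ones in positions $(1,3),(3,1)$, and their other entries are zero.

Below, $\varphi$ always denotes a real rank-one projection on a qubit, and $\varphi^\perp=\I-\varphi$. Note that
\begin{equation}\label{eq:agree}
\Phi\le\varphi\otimes\varphi+\varphi^\perp\otimes\varphi^\perp .
\end{equation}

\begin{lemma}\label{lem:qubit}
We have $\norm Q=\frac34$, $Q\le T_0\otimes\I$ and $Q\le\frac76\,T_1\otimes\I$. For every $\varphi$, the operator $D=\frac12\I+\frac14(\varphi\otimes\varphi+\varphi^\perp\otimes\varphi^\perp)$ satisfies $T_1\le D$ and $Q\le\sqrt{6/5}\,D\otimes\I$.
\end{lemma}

\begin{proof}
We have $Q\le A\otimes\I\le T_0\otimes\I$, and $T_1\le D$ follows from \eqref{eq:agree}. By rotation invariance, assume $\varphi=\ket0\bra0$. All the operators involved preserve the parity of bit strings and commute with flipping all three bits, so it suffices to consider even parity. There $Q=uu^*+vv^*$, with
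\[
u=\tfrac1{\sqrt2}\ket{000},\qquad v=\tfrac1{\sqrt8}\big(\ket{000}+\ket{110}+\ket{011}+\ket{101}\big).
\]
The least $\nu$ with $Q\le\nu\,U\otimes\I$ is the top eigenvalue of the Gram matrix of $u,v$ with respect to $U^{-1}\otimes\I$. For $U=\I$, $T_1$ and $D$ these matrices are
\[
\begin{pmatrix}1/2&1/4\\1/4&1/2\end{pmatrix},\qquad
\begin{pmatrix}5/6&1/3\\1/3&5/6\end{pmatrix},\qquad
\begin{pmatrix}2/3&1/3\\1/3&5/6\end{pmatrix}.
\]
Their top eigenvalues are $3/4$, $7/6$ and $(9+\sqrt{17})/12<1.094<\sqrt{6/5}$.
\end{proof}

\section{Attacks with moderately many attempts}\label{sec:plateau}

\subsection{A monogamy bound with multiplicative error}

We identify an orthonormal basis with its set of rank-one projections.

\begin{lemma}\label{lem:monogamy}
Let $\reg C,\reg Y_1,\dots,\reg Y_k,\reg M$ be registers, with $\reg C$ of dimension $d$. Let $\Lambda_1,\dots,\Lambda_k$ be operators on them such that $0\le\Lambda_j\le\mu\I$ and $\Lambda_j$ acts trivially on $\reg Y_1,\dots,\reg Y_{j-1}$. Suppose that for each $j$ and each state $\rho$ of $\reg Y_j$ there are an orthonormal basis $\{y\}$ of $\reg Y_j$ and operators $B_y\ge0$ on $\reg C$ with
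\[
\Lambda_j\le\sum_yB_y\otimes y\qquad\text{and}\qquad\sum_y\ip y\rho\,B_y\le\eta\I .
\]
Then $\norm{\sum_j\Lambda_j}\le2\mu\ln d+16k\eta$.
\end{lemma}

\begin{proof}
Fix a unit vector $\Psi$, and imagine measuring $\reg Y_1,\dots,\reg Y_k$ in turn. At step $j$, given the earlier outcomes $w$, use the basis that the hypothesis provides for the conditional state of $\reg Y_j$. Call the accompanying operators $B_{wy}$. (If $w$ has probability zero, use any state.) Let $\tau_w$ and $\tau_{wy}$ be the conditional states of $\reg C$ before and after this step.

Write $B_{wy}=\sum_xb(w,y,x)\,x$ in an eigenbasis, which may depend on $w$ and $y$. The projections $x\otimes w\otimes y$ form an orthonormal basis of $(\reg C,\reg Y_1,\dots,\reg Y_j)$. Define two probability distributions on it,
\[
\pi(w,y,x)=\Pr[w,y]\,\ip x{\tau_{wy}},\qquad \pi'(w,y,x)=\Pr[w,y]\,\ip x{\tau_w}.
\]
The first is the outcome distribution of $\Psi$. Let $P_j$ project onto the basis elements with $\pi>8\pi'$.

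The function $u-1-\ln u$ is nonnegative, and it exceeds $1$ for $u<1/8$. Taking $u=\pi'/\pi$ gives
\[
\norm{P_j\Psi}^2\le\sum_{\pi>0}\pi\,(u-1-\ln u)\le D(\pi\|\pi')\le\E\,D(\tau_{wy}\|\tau_w)=\E\,H(\tau_w)-\E\,H(\tau_{wy}).
\]
Here the relative entropy $D(\cdot\|\cdot)$ and the von Neumann entropy $H$ are in nats, and the third inequality is monotonicity under measurement. The right side telescopes over $j$, so $\sum_j\norm{P_j\Psi}^2\le\ln d$.

Since $\Lambda_j$ acts trivially on the earlier registers, we can apply the hypothesis separately for each $w$. This gives $\Lambda_j\le\sum b(w,y,x)\,x\otimes w\otimes y$, and hence
\[
\big\|\Lambda_j^{1/2}(\I-P_j)\Psi\big\|^2\le8\sum\pi'\,b
=8\sum_w\Pr[w]\,\Big\langle\tau_w,\sum_y\Pr[y|w]\,B_{wy}\Big\rangle\le8\eta .
\]
Therefore $\bra\Psi\Lambda_j\ket\Psi\le2\mu\norm{P_j\Psi}^2+16\eta$. Summing over $j$ proves the lemma.
\end{proof}

\subsection{Unbiased measurements}

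We now choose the bases for Lemma~\ref{lem:monogamy}. A \emph{tree basis} of $t$ qubits is obtained by measuring the qubits in order, each in a real basis that may depend on the earlier outcomes. Its elements have the form $y=\varphi_1\otimes\dots\otimes\varphi_t$. Every qubit state gives an unbiased outcome in some real basis: take an axis in the $xz$-plane perpendicular to its Bloch vector. Applying this to successive conditional states shows that \emph{every state has uniformly distributed outcomes in some tree basis}.

Let $\Lambda\ge0$ act on a register $\reg C$ and one further qubit, which is the last tensor factor unless stated otherwise. We say that an operator $T$ on $\reg C$ \emph{covers} $\Lambda$ if there are operators $B_\varphi\ge0$ such that, for all $\varphi$,
\[
\Lambda\le B_\varphi\otimes\varphi+B_{\varphi^\perp}\otimes\varphi^\perp\qquad\text{and}\qquad\tfrac12(B_\varphi+B_{\varphi^\perp})\le T .
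\]
The operators covering $\Lambda$ form a convex set that is closed upwards. Put $B_y=B_{\varphi_1}\otimes\dots\otimes B_{\varphi_t}$. Then every tree basis satisfies
\begin{equation}\label{eq:tree}
\Lambda^{\otimes t}\le\sum_yB_y\otimes y\qquad\text{and}\qquad2^{-t}\sum_yB_y\le T^{\otimes t}.
\end{equation}
Both inequalities follow by induction on $t$: use the definition on the first qubit and the induction hypothesis on each of the two subtrees.

\begin{lemma}\label{lem:cover}
Each of $T_1$, $\frac67T_0$ and $\frac23\I$ covers $Q$.
\end{lemma}

\begin{proof}
All three have the form $T(a,b)$ with $a>\frac12$ and $(a-\frac12)(b-\frac14)\ge\frac1{16}$. This condition gives $\pm\frac14E_x\le T(a-\frac12,b-\frac14)$. Since $\frac12A\le T(\frac12,\frac14)$, equation \eqref{eq:AQ} yields $Q\le T(a,b)\otimes\I+\frac14E_z\otimes\sigma_z$. The operators $T(a,b)\pm\frac14E_z$ therefore serve for the standard basis, and they are positive semidefinite because $Q$ is. Rotation invariance handles the other real bases.
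\end{proof}

\begin{lemma}\label{lem:second}
Let $\reg X,\reg Y,\reg Z_1,\dots,\reg Z_K$ have $t$ qubits each, and let $U$ be positive definite on $(\reg X,\reg Y)$. Suppose that $Q^{\otimes t}\le\mu\,U\otimes\I$, and that $T^{\otimes t}\le\eta\,U$ for some $T$ covering $Q$. Then
\[
2^{-t}\sum_{\psi\in\Omega^t}\psi_{\reg X}\otimes\psi_{\reg Y}\otimes\Pi_\psi^{\reg Z}\;\le\;(3t\mu+16K\eta)\,U\otimes\I .
\]
\end{lemma}

\begin{proof}
The left side is at most $\sum_fQ_f$, where $Q_f$ is $Q^{\otimes t}$ acting on $(\reg X,\reg Y,\reg Z_f)$. Apply Lemma~\ref{lem:monogamy} to $\Lambda_f=U^{-1/2}Q_fU^{-1/2}$, with $\reg C=(\reg X,\reg Y)$, so that $2\ln d\le3t$. For a given state of $\reg Z_f$, choose a tree basis with uniform outcomes. Conjugating \eqref{eq:tree} by $U^{-1/2}$ verifies the hypothesis.
\end{proof}

\subsection{Analysis of Wiesner's scheme}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
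The lower bound is achieved by the attack of \cite{MVW13}. For the upper bound we estimate $\widehat W_e$ in two ways. First, Lemma~\ref{lem:second} with $U=\I$ and $T=\frac23\I$ gives
\begin{equation}\label{eq:mu}
\big\|\widehat W_e\big\|\le\mu_0:=3n(3/4)^n+16q(2/3)^n .
\end{equation}

Second, fix any tree basis of $\reg Y_e$. Put $B_\varphi=\frac12\I+\frac14\varphi$ and $U=\sum_yB_y\otimes y$, acting on $(\reg X,\reg Y_e)$. By Lemma~\ref{lem:qubit} and \eqref{eq:tree}, with the qubits of $\reg Y_e$ as the measured ones, we have $T_1^{\otimes n}\le U$ and $Q^{\otimes n}\le(6/5)^{n/2}\,U\otimes\I$. Lemma~\ref{lem:second} now gives
\[
\widehat W_e\le\big(3n(6/5)^{n/2}+16q\big)\sum_yB_y\otimes y,
\qquad\text{where}\qquad2^{-n}\sum_yB_y=(5/8)^n\,\I .
\]
This holds for every tree basis, so it holds for one in which a given state of $\reg Y_e$ has uniform outcomes. Lemma~\ref{lem:monogamy} with $\reg C=\reg X$ and $\Lambda_e=\widehat W_e$ yields
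\begin{align*}
\lambda&\le2n\mu_0+16q\big(3n(6/5)^{n/2}+16q\big)(5/8)^n\\
&\le6n^2(3/4)^n+80\,nq\,(15/32)^{n/2}+256\,q^2(5/8)^n,
\end{align*}
where we used $(2/3)^2\le15/32$. By the arithmetic-geometric mean inequality, the middle term is at most $40n^2(3/4)^n+40q^2(5/8)^n$.
\end{proof}

\section{Attacks with any number of attempts}\label{sec:full}

The proof above counts pairs of accepted notes. For larger $q$ this count is dominated by rare runs in which very many notes pass, and it overestimates the success probability. We will instead test the notes one qubit position at a time, and follow a fractional power of the number that have passed so far.

\subsection{Testing one position of many notes}

When many registers are tested at one position, they behave almost like copies of a single qubit state. Fix $L=400n^3$.

\begin{lemma}\label{lem:step}
Let $r\in[0,1]$, and let operators $G_\psi\ge0$ satisfy $\sum_{\psi\in\Omega}\ip\psi\rho^rG_\psi\le\I$ for all qubit states $\rho$. Then $\sum_\psi G_\psi\le2\cdot\I$, and for every set $J$ of $K\ge L$ further qubits,
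\[
\sum_{\psi\in\Omega}G_\psi\otimes(N_\psi^J)^r\le(1+1/n)\,K^r\,\I .
\]
\end{lemma}

\begin{proof}
The first claim follows by taking $\rho=\I/2$. For the second, measure $\sigma_z$ or $\sigma_x$ on each qubit of $J$, choosing independently and uniformly. Record the result as a vector $(\pm2,0)$ or $(0,\pm2)$. Let $v$ be the average of these vectors, and let $\{M_v\}$ be the measurement that outputs $v$. Put $F_\psi(v)=(1+b_\psi\cdot v)/2$, where $b_\psi\in\mathbb R^2$ is the Bloch vector of $\psi$. Let $\delta=1/(8n)$ and $g(u)=\min\{1,\max\{0,u\}\}^r$.

The variable $F_\psi(v)$ can also be generated by measuring every qubit in the basis of $\psi$ and discarding each result with probability $1/2$. Given these results, it has mean $N_\psi^J/K$ and variance $1/(4K)$. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
(N_\psi^J/K)^r\le\sum_vg\big(F_\psi(v)+\delta\big)M_v+\frac{\I}{4K\delta^2}.
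\end{equation}

On any state, each recorded vector has length $2$, and its expectation given the earlier ones lies in the unit disc. Martingale differences are orthogonal, so the expected squared distance from $v$ to the disc is at most $4/K$. The operators $M_v$ with $v$ farther than $2\delta$ from the disc therefore sum to at most $\I/(K\delta^2)$.

If $v$ is within $2\delta$ of a point $w$ of the disc, then $F_\psi(v)+\delta\le(1+4\delta)F_\psi\big(w/(1+4\delta)\big)$ for all $\psi$. The hypothesis then gives $\sum_\psi g(F_\psi(v)+\delta)G_\psi\le(1+4\delta)\I$. Tensoring \eqref{eq:cheb} with $G_\psi$ and summing over $\psi$ yields an operator of norm at most $1+4\delta+3/(K\delta^2)\le1+1/n$.
\end{proof}

\subsection{The bounds with $1\le s\le2$}

For $r\in[0,1]$, let $\alpha+\beta F$ be the affine function that agrees with $F^r$ at $F=c$ and $F=1-c$. Since $F^r$ is concave and nondecreasing, $\alpha,\beta\ge0$. Define $T_r=\alpha T_0+\beta T_1$. For $r=0$ and $r=1$ this agrees with the earlier notation.

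\begin{lemma}\label{lem:Tr}
The following hold for every $r\in[0,1]$.
\begin{enumerate}
\item[(i)] $\frac12\sum_{\psi\in\Omega}\ip\psi\rho^r\,\psi\otimes\psi\le T_r$ for every qubit state $\rho$.
\item[(ii)] $Q\le(7/6)^r\,T_r\otimes\I$, and $(7/6)^{r-1}T_r$ covers $Q$.
\item[(iii)] $m_{1+r}\I$ covers $T_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $r=0$ is $A\le T_0$, and $r=1$ follows by continuity. For $0<r<1$ we use
\[
F^r=\frac{\sin\pi r}\pi\int_0^\infty\frac F{F+\ell}\,\ell^{r-1}\,d\ell .
\]
Both sides of (i) depend linearly on the function $F^r$. It therefore suffices to replace $F^r$ by
\[
f(F)=\frac{1+u}{1+\kappa u},\qquad u=2F-1,\quad0<\kappa<1,
\]
with $\alpha,\beta$ now interpolating $f$. The even and odd parts are
\[
f_0(u)=\frac{1-\kappa u^2}{1-\kappa^2u^2},\qquad f_1(u)=\frac{(1-\kappa)u}{1-\kappa^2u^2}.
\]
The interpolation points are $u=\pm1/\sqrt2$, so $\alpha+\beta F=\big(2-\kappa+2(1-\kappa)u\big)/(2-\kappa^2)$. Thus $\alpha T_0+\beta T_1=T(a,b)$ with
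\[
a=\alpha+\tfrac34\beta=\frac{3-2\kappa}{2-\kappa^2},\qquad2b=\alpha+\beta=\frac{4-3\kappa}{2-\kappa^2}.
\]
We have $2b>1\ge f_0$. By \eqref{eq:H} and the Schur complement, we need $g(z^2)+g(x^2)\le a$, where
\[
g(u^2)=\frac{f_0(u)}2+\frac{f_1(u)^2}{4b-2f_0(u)}
=\frac12\cdot\frac{2-\kappa+2(1-\kappa)u^2}{2-\kappa+2\kappa(1-\kappa)u^2}.
\]
The function $g$ is increasing and concave, and $z^2+x^2\le1$. Hence $g(z^2)+g(x^2)\le2g(1/2)=a$.

(ii) Since $6/7>c$, concavity gives $\alpha+\frac67\beta\ge(6/7)^r$. By Lemma~\ref{lem:qubit}, $T_r\otimes\I\ge(\alpha+\frac67\beta)Q$, which proves the first claim. The operator $T_r/(\frac76\alpha+\beta)$ is a convex combination of $\frac67T_0$ and $T_1$, so it covers $Q$. It is at most $(7/6)^{r-1}T_r$.

(iii) Write $T_r=T(a,b)$, where $a\ge b$. By \eqref{eq:agree} we may take $B_\varphi=b\I+(a-b)\varphi$, so $\frac{a+b}2\I$ covers $T_r$. Finally,
\[
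\tfrac{a+b}2=\tfrac34\alpha+\tfrac58\beta=c^2(\alpha+\beta c)+(1-c)^2\big(\alpha+\beta(1-c)\big)=m_{1+r}.\qedhere
\]
\end{proof}

We also note that, since $1-c<c<6/7$,
\begin{equation}\label{eq:ms}
m_s\ge c^{s-2}m_2\ge\tfrac58\,(7/6)^{2-s}\qquad(1\le s\le2).
\end{equation}

\begin{prop}\label{prop:large}
If $1\le s\le2$ and $q\ge(7/6)^n$, then $\lambda\lesssim q^sm_s^n$.
\end{prop}

\begin{proof}
Let $r=s-1$, and put $G_\psi=\frac12T_r^{-1/2}(\psi\otimes\psi)T_r^{-1/2}$ for $\psi\in\Omega$. These operators satisfy the hypothesis of Lemma~\ref{lem:step}, by Lemma~\ref{lem:Tr}(i). Extend them to $\Omega^t$ by tensor products. For a set $J$ of $K$ registers of $t\le n$ qubits, let
\[
v_t(K)=\Big\|\sum_{\psi\in\Omega^t}G_\psi\otimes\Pi_\psi^J\Big\| .
\]
Put $L'=3n+16L$, $C_0=0$ and $C_t=(1+1/n)C_{t-1}+2L'$. We claim that
\begin{equation}\label{eq:v}
v_t(K)\le L'(7/6)^{rt}+C_tK^r\qquad\text{for all }K.
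\end{equation}
This is clear for $t=0$. If $K\le L(7/6)^t$, then Lemma~\ref{lem:second} with $U=T_r^{\otimes t}$ and Lemma~\ref{lem:Tr}(ii) give
\[
v_t(K)\le3t(7/6)^{rt}+16K(7/6)^{(r-1)t}\le L'(7/6)^{rt}.
\]
If $K>L(7/6)^t$, decompose $\Pi_\psi^J$ according to the set of registers that pass at the first position. On the other positions only those registers matter. By induction and Lemma~\ref{lem:step},
\[
v_t(K)\le\Big\|\sum_{\psi\in\Omega}G_\psi\otimes v_{t-1}(N_\psi^J)\Big\|
\le2L'(7/6)^{r(t-1)}+(1+1/n)C_{t-1}K^r\le C_tK^r,
\]
where $N_\psi^J$ acts on the first position. This proves \eqref{eq:v}.

Since $C_n\lesssim1$ and $q\ge(7/6)^n$, we have $v_n(q)\lesssim q^r$. Moreover, $\widehat W_e\le v_n(q)\,T_r^{\otimes n}$, with $T_r^{\otimes n}$ acting on $(\reg X,\reg Y_e)$. By Lemma~\ref{lem:Tr}(iii), \eqref{eq:tree} and \eqref{eq:mu}, Lemma~\ref{lem:monogamy} applies with $\mu=\mu_0$ and $\eta=v_n(q)\,m_s^n$. It gives $\lambda\lesssim\mu_0+q^sm_s^n$. Finally, \eqref{eq:ms} shows that $q^sm_s^n\ge q(35/48)^n$. This exceeds both $(3/4)^n$ and $q(2/3)^n$, so $\mu_0\lesssim q^sm_s^n$.
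\end{proof}

\subsection{The bounds with $0\le s\le1$}\label{sec:small-s}

Fix $s\in[0,1]$. Ng, Berta and Wehner \cite{NBW12} proved that $\frac12\sum_{\psi\in\Omega}\ip\psi\rho^{1+s}\le m_s$ for every qubit state $\rho$. Taking the expectation in a second state and applying H\"older's inequality, we get
\begin{equation}\label{eq:nbw}
\frac12\sum_{\psi\in\Omega}\ip\psi\rho^s\,\psi\le m_s\I .
\end{equation}

For a set $S$ of qubit positions, let $\Phi_e^S$ be the product over $i\in S$ of $\Phi$ acting on the $i$-th qubits of $\reg X$ and $\reg Y_e$. We write $\E_{S\subseteq[t]}$ for the uniform average over subsets. Then $T_0^{\otimes t}=\E_{S\subseteq[t]}\Phi^S_e$ on $(\reg X,\reg Y_e)$, and $m_s^t=\E_{S\subseteq[t]}2^{-s|S|}$.

\begin{lemma}\label{lem:overlap}
Let $\Lambda\ge0$ act trivially on $\reg Y_e$ for all $e\in J$. Suppose that $\Lambda$ is unchanged by transposing the qubits $\reg X_S$ of $\reg X$ at the positions in $S$. Then
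\[
\Big\|\Lambda^{1/2}\sum_{e\in J}\Phi_e^S\,\Lambda^{1/2}\Big\|\le2^{-|S|}\big(\norm{\tr_{\reg X_S}\Lambda}+|J|\,\norm\Lambda\big).
\]
In particular, $\norm{\sum_{e\in J}\Phi_e^S}\le1+|J|\,2^{-|S|}$.
\end{lemma}

\begin{proof}
Write $\Phi_e^S=\iota_e\iota_e^*$, where the isometry $\iota_e$ inserts the maximally entangled vector. The norm in question equals that of the block matrix $(\iota_e^*\Lambda\iota_f)_{e,f\in J}$. Its diagonal blocks are $2^{-|S|}\tr_{\reg X_S}\Lambda$. Write $\Lambda=\sum_{a,b}\ket a\bra b_{\reg X_S}\otimes\Lambda_{ab}$. For $e\ne f$,
\[
\iota_e^*\Lambda\iota_f=2^{-|S|}\sum_{a,b}\ket b_f\bra a_e\otimes\Lambda_{ab}.
\]
Up to renaming registers, this is $2^{-|S|}$ times the partial transpose of $\Lambda$. Its norm is therefore $2^{-|S|}\norm\Lambda$. The norm of a Hermitian block matrix is at most the largest row sum of the norms of its blocks, which proves the inequality. The last claim is the case $\Lambda=\I$.
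\end{proof}

For registers of $t$ qubits, define
\[
A_t(J)=2^{-t}\sum_{\psi\in\Omega^t}\psi_{\reg X}\otimes\Pi_\psi^J,\qquad
\Gamma_t(J)=\E_{S\subseteq[t]}\,\big[\,|J|\le L2^{|S|}\,\big]\sum_{e\in J}\Phi_e^S,
\]
where a bracketed condition stands for its indicator.

\begin{lemma}\label{lem:first}
There is $C\lesssim1$ such that $A_n(J)\le\Gamma_n(J)+C\,|J|^sm_s^n\,\I$ for every $J$.
\end{lemma}

\begin{proof}
Put $C_0=1$ and $C_t=(1+1/n)C_{t-1}+2(1+L)$, so that $C_n\lesssim1$. We show by induction that
\[
A_t(J)\le\Gamma_t(J)+\big[\,|J|>L\,\big]\,C_t|J|^sm_s^t\,\I .
\]
The case $t=0$ is immediate. For $J'\subseteq J$, define the following operator on position $t$:
\[
P_{J'}=\frac12\sum_{\psi\in\Omega}\psi_{\reg X}\prod_{e\in J'}\psi_e\prod_{e\in J\setminus J'}(\I-\psi_e).
\]
These operators are positive semidefinite and sum to $\I$. Also $\sum_{J'\ni e}P_{J'}\le\frac12(\I+\Phi_e^{\{t\}})$, because $A\le T_0$. We have $A_t(J)=\sum_{J'}P_{J'}\otimes A_{t-1}(J')$, and we insert the induction hypothesis into this sum.

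The scalar terms vanish unless $|J|>L$. In that case they contribute at most $(1+1/n)C_{t-1}|J|^sm_s^t$, by \eqref{eq:nbw} and Lemma~\ref{lem:step} with $G_\psi=\psi/(2m_s)$.

Next consider the terms belonging to a set $S\subseteq[t-1]$. If $|J|\le L2^{|S|}$, they sum to at most $\frac12\sum_{e\in J}(\Phi_e^S+\Phi_e^{S\cup\{t\}})$. In the average over $S$, such sets contribute at most $\Gamma_t(J)$.

If $|J|>L2^{|S|}$, only subsets with $|J'|\le L2^{|S|}$ occur. By Lemma~\ref{lem:overlap}, the terms then sum to at most $1+L\le(1+L)(|J|2^{-|S|})^s$. This case requires $|J|>L$, and in the average over $S$ it contributes at most $(1+L)|J|^sm_s^{t-1}\le2(1+L)|J|^sm_s^t$.
\end{proof}

\begin{prop}\label{prop:small}
If $0\le s\le1$ and $2^{n/3}\le q\le2^{n/2}$, then $\lambda\lesssim q^sm_s^n$.
\end{prop}

\begin{proof}
Let $\gamma=q^sm_s^n$. Since $m_s\ge2^{-s/2}$ and $q\le2^{n/2}$, we have $\gamma\ge q2^{-n/2}$. Together with $q\ge(5/4)^n$, this gives
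\begin{equation}\label{eq:gamma}
\mu_0\lesssim\gamma\qquad\text{and}\qquad(3/4)^n\le q(5/8)^n\le\gamma^2 .
\end{equation}

Take $W$ as in \eqref{eq:W}, and write $W_J=\sum_{e\in J}W_e$. Let $\theta$ be the maximum of $\|W_J^{1/2}W_{J'}^{1/2}\|$ over intervals $J,J'$ such that $J$ lies entirely before $J'$. Kittaneh's inequality \cite{Kit97} states that
\[
\norm{P+P'}\le\max\{\norm P,\norm{P'}\}+\big\|P^{1/2}P'^{1/2}\big\|\qquad(P,P'\ge0).
\]
Applying it while repeatedly halving the interval of attempts gives $\norm W\le\mu_0+\lceil\log q\rceil\,\theta$.

Fix intervals $J,J'$ attaining $\theta$. Dropping the factors $\I-\psi_{\reg Y_i}$ with $i<\min J$ shows that $W_J\le A_n(J)$. Let $\Lambda\ge W_{J'}$ be obtained from $W_{J'}$ by dropping the factors with $i<\min J'$. The quantity $\|P^{1/2}P'^{1/2}\|$ is monotone in each argument, so $\theta^2\le\|\Lambda^{1/2}A_n(J)\Lambda^{1/2}\|$.

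The operator $\Lambda$ acts trivially on the registers in $J$. On the registers from $\min J'$ onward it again has the form \eqref{eq:W}, so $\norm\Lambda\le\lambda$. It is unchanged by transposing any qubits of $\reg X$, because the projections $\psi$ are real and are products. Furthermore, $\Lambda\le\sum_{e\in J'}(A^{\otimes n})_{\reg X\reg Y_e}$, and the partial trace of $A$ over its first qubit is $\I$. Using $A\le T_0$ outside $S$ and the last part of Lemma~\ref{lem:overlap}, we get
\[
\norm{\tr_{\reg X_S}\Lambda}\le\E_{S'\subseteq[n]\setminus S}\big(1+q2^{-|S'|}\big)=1+q(3/4)^{n-|S|}.
\]

For the sets $S$ that occur in $\Gamma_n(J)$ we have $|J|2^{-|S|}\le L$, and hence $|J|2^{-|S|}\le L(q2^{-|S|})^s$. Lemmas~\ref{lem:first} and~\ref{lem:overlap} now give
\begin{align*}
\theta^2&\le\E_{S\subseteq[n]}\Big(2^{-|S|}\big(1+q(3/4)^{n-|S|}\big)+L(q2^{-|S|})^s\lambda\Big)+C\gamma\lambda\\
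&=(3/4)^n+q(5/8)^n+(L+C)\gamma\lambda .
\end{align*}
Taking the supremum over $W$ and using \eqref{eq:gamma}, we obtain $\lambda\lesssim\gamma+\sqrt{\gamma\lambda}$. It follows that $\lambda\lesssim\gamma$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:full}]
We show that $\lambda\lesssim(3/4)^n+q^sm_s^n$ for all $q$ and all $s\in[0,2]$.

Let $s\in[1,2]$. For $q\ge(7/6)^n$ this is Proposition~\ref{prop:large}. For smaller $q$, inequality \eqref{eq:ms} gives $q^2(5/8)^n\le q^sm_s^n$, so the bound proved for Theorem~\ref{thm:plateau} suffices.

Let $s\in[0,1]$. For $q\ge2^{n/2}$ we have $q^sm_s^n\ge1\ge\lambda$. For $2^{n/3}\le q\le2^{n/2}$, Proposition~\ref{prop:small} applies. For $q\le2^{n/3}$, the function $\log(q^sm_s^n)$ is convex on $[0,1]$, and its derivative at $s=1$ is $\log q-n/3\le0$. It is therefore smallest at $s=1$, a case already covered.
\end{proof}

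\subsection{A matching lower bound}

The attack of \cite{MVW13} gives $\omega_n(q)\ge(3/4)^n$, so the next proposition completes the proof of Theorem~\ref{thm:full}.

\begin{prop}
For all $n\ge1$ and $q\ge2$, some non-adaptive attack succeeds with probability at least a universal constant times $n^{-2}\min_{0\le s\le2}q^sm_s^n$.
\end{prop}

\begin{proof}
The counterfeiter measures $t$ qubits in the standard basis and the other $n-t$ in the Breidbart basis. She then submits $q$ copies of the product state she observed. Given the key and her outcomes, the copies pass independently, each with probability $F=F_1\cdots F_n$. The random variables $F_i$ are independent. In the standard basis, $F_i$ is $1$ or $1/2$ with equal probability. In the Breidbart basis, $F_i$ is $c$ with probability $c$, and $1-c$ otherwise.

Split the copies into two groups of size at least $q/3$. Each group contains an accepted copy with probability at least $1-e^{-qF/3}$. The attack therefore succeeds with probability at least a constant times $\E\min\{1,qF\}^2$.

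Let $s$ minimize $q^sm_s^n$. Take $t=n$ if $s<1$ and $t=0$ if $s>1$. For $s=1$ we choose $t$ below. In every case $\E F^s=m_s^n$. Reweight the distribution by $F^s/m_s^n$, which keeps the $F_i$ independent, and let $\Delta$ be the reweighted mean of $\log(qF)$.

If $s\ne1$, then $\Delta$ is the derivative of $\log(q^sm_s^n)$ at the minimizer. Hence $\Delta\ge0$ if $s=0$, $\Delta\le0$ if $s=2$, and $\Delta=0$ otherwise. If $s=1$, then $t=n$ makes $\Delta$ the left derivative, which is at most $0$, while $t=0$ makes it the right derivative, which is at least $0$. Changing $t$ by one changes $\Delta$ by $O(1)$, so we can choose $t$ with $|\Delta|=O(1)$.

Under the reweighted distribution, $\log F$ is an affine function of two independent binomial variables, with bounded slopes. With probability at least $(n+1)^{-2}$ both variables equal their modes, which lie within $1$ of their means. On this event $\log(qF)=\Delta+O(1)$. In each of the cases above, $\min\{1,qF\}^2$ is then at least a constant times $(qF)^s$. Undoing the reweighting shows that $\E\min\{1,qF\}^2$ is at least a constant times $(n+1)^{-2}q^sm_s^n$.
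\end{proof}

\end{document}
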